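\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\hZ}{\hat{\mathcal Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\title[Twistor correspondence for singular Zollfrei metrics]
{A short proof of the twistor correspondence for singular self-dual Zollfrei metrics}
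\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakata described a twistor correspondence between singular self-dual Zollfrei
metrics, glued from two Petean metrics, and embeddings of $\RP^3$ in $\CP^3$
with one singular point. We give a short proof, in which the metric and the
boundary values of the holomorphic disks are each given by a single formula on
$TS^2$. The original statement needs a correction, because the transforms in it
do not preserve rapid decrease. We prove it for the smallest vector spaces of
functions which contain all rapidly decreasing data and are exchanged by these
transforms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Following V.~Guillemin \cite{Gu}, an indefinite metric is called {\it Zollfrei}
when each of its null geodesics closes up. C.~LeBrun and L.~J.~Mason \cite{LM2}
showed that, near the standard example, self-dual Zollfrei conformal structures
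on $S^2\times S^2$ correspond to totally real embeddings $\RP^3\to\CP^3$. The
four-manifold is recovered as a space of holomorphic disks.

F.~Nakata \cite{N1} found a singular version which needs no smallness
assumption. A rotation invariant function $f$ on $\R^2$ determines two of
J.~Petean's metrics \cite{Pet}, and these glue to a conformal structure on
$S^2\times S^2$ which is singular along a sphere. An odd imaginary function $h$
on $\R$ determines an embedding of $\RP^3$ which is singular at a point. The
main theorem of \cite{N1}, Theorem 5.1 there, joins the two by a double
fibration when
\begin{equation}\label{eq:formulas}
 f=2i\,(h')^\vee,\qquad h=-\tfrac14\,\cH\hat f .
\end{equation}
Here $\hat{\ }$, ${}^\vee$ and $\cH$ are the Radon, dual Radon and Hilbert
transforms. The purpose of this article is a short proof of that theorem.

One point of the statement has to be corrected. It asserts that
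\eqref{eq:formulas} is a bijection between rapidly decreasing $f$ and rapidly
decreasing $h$. This is false: $f=e^{-|x|^2}$ gives $h(\mu)\sim -i/(4\mu)$ at
infinity. We prove the theorem for larger spaces, defined by smoothness at
infinity (Theorem \ref{Thm:main}). Thus every metric and every twistor space of
\cite{N1} has a partner, given by \eqref{eq:formulas}, and a double fibration
with all the asserted properties. No smaller vector spaces would do
(Proposition \ref{Prop:decay}).

The proof in \cite{N1} works in three charts of $S^2$. It continues
$\beta$-surfaces and null geodesics across the equator, computes the disks in
two separate cases, and matches these through a limit of Cauchy integrals. It
then uses the inversion formula and the range theorem for the Radon transform.
Our proof rests on one elementary function $R$, given by \eqref{eq:R}, which is
visibly smooth over the whole sphere. This function describes all the
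$\beta$-surfaces, and it also gives the real part of the boundary values of the
disks. A short identity in the plane shows that these boundary values extend
holomorphically over a dense set of points of $S^2$. Extendibility is a closed
condition, so there is nothing to match at the equator. Neither of the two
theorems on the Radon transform is needed, and no result of \cite{N1} is used.

Several ingredients are borrowed. Lifting the standard disks by Fourier series,
reading $f$ from the lowest coefficient, and finding the Hilbert transform on an
equatorial disk are ideas of \cite{N1}, the first of them following
\cite{LM1,LM2}. Our Lemma \ref{Lem:key} is a flat, rotation invariant instance
of the commutator formula of L.~Pestov and G.~Uhlmann \cite{PU}; see also
\cite{BEGM} for a complex analytic inversion of the Funk transform. The global
form of the metric is a Riemann extension in the sense of \cite{PW}, and
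self-dual structures fibred over projective surfaces are studied in
\cite{DW,Ca}. The link between moments and decay for the dual Radon transform is
well known \cite{So,Ka}. Nakata's later articles \cite{N2,N3,N4} concern other
families of metrics, and we know of no second proof of the theorem in the
literature.

Sections \ref{Sec:standard} and \ref{Sec:def} fix notation and definitions.
Section \ref{Sec:metric} treats the metrics. Section \ref{Sec:twistor} introduces
the twistor spaces and states the theorem, which is proved in Sections
\ref{Sec:disks} and \ref{Sec:corr}. The appendix, on which the proof does not
depend, determines when $f$ and $h$ are both rapidly decreasing.

\section{Standard model}\label{Sec:standard}

Subscripts on vectors denote components, and the dot product on $\C^3$ is
complex bilinear. We write points of $\CP^3$ as $[z:z_4]$ with $z\in\C^3$, and
put $y_0=[0:0:0:1]$.

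\medskip
{\it The four-manifold :}
Let $M=\widetilde{Gr}_2(\R^4)\cong S^2\times S^2$. To the plane with oriented
basis $(X,X_4),(Y,Y_4)\in\R^3\times\R$ we assign the Pl\"ucker coordinates
$p=Y_4X-X_4Y$ and $q=Y\times X$. Then
\[
 M=\{(p,q)\in\R^6-\{0\} : p\cdot q=0\}/\R_{>0}.
\]
Put $S^2_\infty=\{p=0\}$. Its complement is identified with
$TS^2=\{(t,v):|t|=1,\ t\cdot v=0\}$ by $p=t$, $q=t\times v$. Over the
hemispheres $\pm t_3>0$, the coordinates of \cite{N1} are given by
\begin{equation}\label{eq:chart}
 t=t_3\,(x_1,x_2,1),\qquad q=t_3\,(x_3,x_4,-x_1x_3-x_2x_4).
\end{equation}
Since $p\cdot q=0$, multiplying $(p,q)$ by a function $c$ multiplies
$dp\cdot dq$ by $c^2$. The resulting conformal class is the standard one.

\medskip
{\it The standard disks :}
For $t\in S^2$ consider the cone
\[
 C_t=\{z\in\C^3 : t\cdot z=0,\ \ t\cdot(\Real z\times\Imag z)\ge0\}.
\]
Choose a unit vector $n\perp t$ and write $z=\zeta_0\,n+\zeta_1\,t\times n$.
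Then $\Real z\times\Imag z=\Imag(\bar\zeta_0\zeta_1)\,t$, so the image of
$C_t-\{0\}$ in $\CP^2$ is a copy of the closed disk
\[
 \bD=\{[\zeta_0:\zeta_1]\in\CP^1:\Imag(\bar\zeta_0\zeta_1)\ge0\},
\]
and its real points form the boundary. We say that a function on
$t^\perp-\{0\}\subset\R^3$ {\it extends holomorphically} if it is the
restriction of a continuous function on $C_t$ which is complex homogeneous of
degree one and holomorphic in the interior.

\begin{Lem}\label{Lem:closed}
Let $H(t,z)$ be a smooth function of $t\in S^2$ and $z\in t^\perp-\{0\}$ with
$H(t,cz)=cH(t,z)$ for real $c\ne0$. If $H(t,\cdot)$ extends holomorphically for
a dense set of $t$, then it does so for all $t$, and the extension is smooth in
$(t,z)$ for $z\in C_t-\{0\}$.
\end{Lem}

\begin{proof}
Choose $n$ locally as a smooth function of $t$. The coordinate
$\omega=(\zeta_0+i\zeta_1)/(\zeta_0-i\zeta_1)$ maps $\bD$ onto the unit disk,
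and $H/(\zeta_0-i\zeta_1)$ is a smooth function of $t$ and $\omega\in S^1$. Its
negative Fourier coefficients are continuous in $t$ and vanish on a dense set,
hence everywhere. The other coefficients decrease rapidly together with their
$t$-derivatives, so the series is smooth for $|\omega|\le1$.
\end{proof}

\section{Definition of the singularity}\label{Sec:def}

The totally null tangent planes of an oriented four-manifold of signature
$(2,2)$ form two families, the $\alpha$-planes and the $\beta$-planes. Given one
$\alpha$-plane, the $\beta$-planes at that point are the null planes meeting it
in a line, and there is one for each line. A {\it $\beta$-surface} is a maximal
connected surface all of whose tangent planes are $\beta$-planes. We use
Penrose's criterion (\cite{Pen}; see \cite{LM2} for this signature): the metric
is self-dual if and only if every $\beta$-plane is tangent to a $\beta$-surface,
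and this surface is then unique.

The next definition combines Definitions 3.2 and 3.3 of \cite{N1}.

\begin{Def}\label{Def:sing}
Let $C\subset M$ be a closed surface. A self-dual metric $g$ of signature
$(2,2)$ on $M-C$ is {\it singular self-dual Zollfrei}, with {\it singular
$\beta$-surface} $C$, if the following hold.
\begin{enumerate}
\item[(a)] Near each point of $C$ there are coordinates $u_1,\dots,u_4$ with
$C=\{u_2=u_3=0\}$ such that, writing $u_2+iu_3=\eps e^{i\phi}$, a conformal
multiple of $g$ differs from
\[
 2(du_1du_3+du_2du_4)+\kappa(u_1,u_4,\phi)\,\eps^2d\phi^2,
\]
for some function $\kappa$, by a tensor which tends to $0$ with $\eps$.
\item[(b)] Each maximal null geodesic is closed or has both ends on $C$.
\end{enumerate}
By a $\beta$-surface in $M$ we mean the closure of one in $M-C$.
\end{Def}

\section{Construction of singular metrics}\label{Sec:metric}

Let $\cA$ be the space of functions on $\R^2$ of the form
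\begin{equation}\label{eq:A}
 f(x)=\tau^{3/2}a(\tau),\qquad \tau=\frac1{1+|x|^2},\qquad
 a\in C^\infty([0,1],\R).
\end{equation}
A smooth even function of $r$ is a smooth function of $r^2$ (Whitney
\cite{Wh}). Hence the space $\cS(\R^2)^{\rm sym}$ of rapidly decreasing rotation
invariant real functions is the part of $\cA$ where $a$ vanishes to infinite
order at $0$. When convenient, we extend $a$ smoothly to $\R$.

For $f\in\cA$ we define a smooth tensor on $TS^2$ by
\begin{equation}\label{eq:g}
 g_f=2\,dt\cdot dq+B,\qquad
 B=t_3\,a(t_3^2)\sum_{j=1}^2(t_3\,dt_j-t_j\,dt_3)^2 .
\end{equation}
The fibres of $TS^2\to S^2$ are null and pair nondegenerately with the base, so
$g_f$ has signature $(2,2)$. We orient $M$ so that the fibres are tangent to
$\alpha$-planes. In the coordinates \eqref{eq:chart} we have $t_3^2=\tau$ and
$t_3\,dt_j-t_j\,dt_3=t_3^2\,dx_j$, so
\begin{equation}\label{eq:Petean}
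 t_3^{-2}g_f=2(dx_1dx_3+dx_2dx_4)\pm f(x_1,x_2)\,(dx_1^2+dx_2^2)
 \qquad(\pm t_3>0).
\end{equation}
These are the two Petean metrics glued in \cite{N1}. Thus, for rapidly
decreasing $f$, the class $[g_f]$ is the conformal structure considered there.

For orthogonal unit vectors $t,z\in\R^3$, put $e=t\times z$ and
$\rho=(z_1^2+z_2^2)^{1/2}$. The frame $t,z,e$ is orthonormal, so
$\rho^2=t_3^2+e_3^2$. Define
\begin{equation}\label{eq:R}
 R(t,z)=-\frac{\rho^2}{2}\int_0^{e_3}a(\rho^2-\sigma^2)\,d\sigma .
\end{equation}
This function is smooth, and odd in each of $t$ and $z$. We extend it to
$z\in t^\perp-\{0\}$ with homogeneity one.

\begin{Prop}\label{Prop:beta}
The metric $g_f$ is self-dual. Its $\beta$-surfaces are the cylinders
\[
 \Sigma_{z,c}=\{(t,v)\in TS^2: t\cdot z=0,\ \ z\cdot v+R(t,z)=c\}
 \qquad(z\in S^2,\ c\in\R),
\]
and the closure of $\Sigma_{z,c}$ in $M$ is $\Sigma_{z,c}\cup\{[0,\pm z]\}$.
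\end{Prop}

\begin{proof}
Parametrize the great circle $t\cdot z=0$ by arc length $\psi$, so that
$\dot t=e$ and $\dot e=-t$. Since $t\times e=-z$, formulas \eqref{eq:g} and
\eqref{eq:R} give $B(e,e)=\rho^2t_3\,a(t_3^2)=2\dot R$. Also $z\cdot v=e\cdot q$,
and $d(e\cdot q)=e\cdot dq$ because $t\cdot q=0$. Hence
\begin{equation}\label{eq:restriction}
 g_f=2\,d\psi\;d(z\cdot v+R)\qquad\text{on the hypersurface } t\cdot z=0 .
\end{equation}
So $\Sigma_{z,c}$ is null. It is a properly embedded cylinder, given by
$q=(c-R)e+Nz$ with $\psi\in\R/2\pi\mathbb Z$ and $N\in\R$, and letting
$N\to\pm\infty$ gives its closure. Its tangent planes meet the fibres in the
line spanned by $\delta q=z$, so it is a $\beta$-surface. At a point $(t,v)$ we
may take any $z\perp t$, so every $\beta$-plane occurs. Now apply Penrose's
criterion.
\end{proof}

The next result justifies the name given to these metrics. The construction of
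the double fibration does not depend on it.

\begin{Thm}\label{Thm:Zollfrei}
For every $f\in\cA$, the metric $g_f$ is singular self-dual Zollfrei with
singular $\beta$-surface $S^2_\infty$.
\end{Thm}

\begin{proof}
(a) In suitably rotated axes of $\R^3$, a given point of $S^2_\infty$ lies in
the chart $p=(u_1u_3+u_2u_4,\,u_3,\,-u_2)$, $q=(-1,\,u_1,\,-u_4)$. There
\[
 |p|^2g_f=2(du_1du_3+du_2du_4)+|p|^2B,
\]
where $B$ is pulled back by $t=p/|p|$. Now $p/\eps$ is a smooth nonvanishing
function of $(u_1,u_4,\phi)$, so $|p|^2B$ is $\eps^2$ times a smooth tensor in
these three variables. As $\eps\,d\phi$ is bounded, all its terms except the one
in $d\phi^2$ tend to $0$.

(b) Geodesics are the extremals of $\dot t\cdot\dot q+\frac12B(\dot t,\dot t)$
under the constraints $t\cdot q=0$ and $|t|=1$. With multipliers $\nu_1,\nu_2$
the equations are
\[
 \ddot t=\nu_1t,\qquad \ddot q=\nu_1q+\nu_2t+E,
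\]
where $E$ is the Euler--Lagrange expression of $\frac12B(\dot t,\dot t)$. If $t$
is constant, then $q$ runs along a line, with both ends on $S^2_\infty$.
Otherwise we may assume that $t$ runs along a great circle $t\cdot z=0$ as
above, so that $\nu_1=-1$. Then $N=z\cdot q$ satisfies $\ddot N+N=z\cdot E$.
Since $B$ is odd under $t\mapsto-t$, the expression $E$ is even, and so has
period $\pi$. There is therefore no resonance, and $N$ has period $2\pi$. If the
geodesic is null, then $e\cdot q+R$ is constant by \eqref{eq:restriction}. Hence
$q$ has period $2\pi$.
\end{proof}

\section{Construction of singular twistor spaces}\label{Sec:twistor}

Let $\cB$ be the space of odd real functions on $\R$ which extend smoothly to
the circle $\R\cup\{\infty\}$. It contains the space $\cS(\R)^{\rm odd}$ of
rapidly decreasing odd functions. Any $s\in\cB$ vanishes at $\infty$, so
$\mu s(\mu)$ is even and smooth on this circle. Whitney's theorem, applied at
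$0$ and at $\infty$, gives
\begin{equation}\label{eq:b}
 \mu\,s(\mu)=b_0+\frac1{1+\mu^2}\,b\Bigl(\frac1{1+\mu^2}\Bigr),
 \qquad b_0\in\R,\quad b\in C^\infty([0,1],\R).
\end{equation}
For $z\in\R^3-\{0\}$ put $\tilde s(z)=\rho\,s(z_3/\rho)$, where again
$\rho=(z_1^2+z_2^2)^{1/2}$. Near the axis $\rho=0$ this is $\rho^2/z_3$ times a
smooth function of $\rho^2/|z|^2$, by \eqref{eq:b}. So $\tilde s$ is smooth, and
$\tilde s(cz)=c\,\tilde s(z)$ for real $c\ne0$. As in \cite{N1}, the twistor
space of $h=is$ is the pair $(\CP^3,\hat P)$, where
\[
 P=\{[z:c+i\tilde s(z)] : z\in S^2,\ c\in\R\},\qquad \hat P=P\cup\{y_0\}.
\]
The transforms in \eqref{eq:formulas} are
\begin{gather*}
 \hat f(\mu)=\int_{-\infty}^\infty f(\mu,\lambda)\,d\lambda,\qquad
 \varphi^\vee(x)=\frac1{2\pi}\int_0^{2\pi}\varphi(|x|\cos\theta)\,d\theta,\\
 \cH\varphi(\mu)=\frac i\pi\ {\rm pv}\!\int_{-\infty}^\infty
 \frac{\varphi(\nu)}{\mu-\nu}\,d\nu .
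\end{gather*}

\begin{Thm}\label{Thm:main}
The formulas $f=2i(h')^\vee$ and $h=-\frac14\cH\hat f$ are inverse to each
other, and put into one-to-one correspondence
\begin{itemize}
\item the singular self-dual Zollfrei conformal structures $[g_f]$, $f\in\cA$,
\item the twistor spaces $(\CP^3,\hat P)$ of the functions $h\in i\cB$.
\end{itemize}
Corresponding objects are joined by a double fibration
$M\overset{\wp}\longleftarrow\hZ\overset{\Psi}\longrightarrow\CP^3$ with the
following properties.
\begin{enumerate}
\item The map $\wp$ is a bundle of closed complex disks, and $\Psi$ is
continuous and onto.
\item On each fibre of $\wp$, the map $\Psi$ is holomorphic in the interior and
sends the boundary into $\hat P$.
\item The map $\Psi$ takes $\hZ-\partial\hZ$ bijectively to $\CP^3-\hat P$.
\item The sets $\wp(\Psi^{-1}(y))$, $y\in P$, are exactly the $\beta$-surfaces
in $M$, and $\wp(\Psi^{-1}(y_0))=S^2_\infty$.
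\end{enumerate}
\end{Thm}

\begin{Rem}
This is Theorem 5.1 of \cite{N1}, with $\cS(\R^2)^{\rm sym}$ and
$\cS(\R)^{\rm odd}$ enlarged to $\cA$ and $\cB$. The step which fails for the
smaller spaces is Lemma 7.3 there, since $\cH$ does not preserve rapid decrease.
Our sign of $\cH$ is that of \cite{He}. With the opposite sign, printed in the
appendix of \cite{N1}, the two formulas would compose to minus the identity. A
convenient test case is
\[
 h=\frac{i\mu}{1+\mu^2},\qquad f=\frac{-2}{(1+|x|^2)^{3/2}},\qquad
 \hat f=\frac{-4}{1+\mu^2}.
\]
\end{Rem}

\section{Holomorphic disks}\label{Sec:disks}

Fix $h=is$ with $s\in\cB$, and put $f=2i(h')^\vee=-2(s')^\vee$. Expand
\[
 s(r\cos\theta)=\sum_{k\ \rm odd}s_k(r)\,e^{ik\theta},\qquad s_{-k}=s_k\in\R .
\]
The mean value of $s'(r\cos\theta)\cos^2\theta$ is $s_1'$. Integration by parts
shows that the mean value of $s'(r\cos\theta)\sin^2\theta$ is $s_1/r$. Hence,
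with $r=|x|$,
\begin{equation}\label{eq:s1}
 f=-2\Bigl(s_1'+\frac{s_1}r\Bigr)=-\frac2r\,(rs_1)' .
\end{equation}

\begin{Lem}\label{Lem:A}
The function $f$ belongs to $\cA$.
\end{Lem}

\begin{proof}
The function $rs_1$ is the mean value of \eqref{eq:b} at $\mu=r\cos\theta$. Put
$\tau=(1+r^2)^{-1}$ and substitute $\tan\eta=\sqrt\tau\tan\theta$, so that
$d\theta/(1+r^2\cos^2\theta)=\sqrt\tau\,d\eta$. This gives
\[
 rs_1=b_0+\sqrt\tau\,w(\tau),\qquad
 w(\tau)=\frac2\pi\int_0^{\pi/2}b(\tau\cos^2\eta+\sin^2\eta)\,d\eta ,
\]
and $w$ is smooth on $[0,1]$. Since $-\frac2r\partial_r=4\tau^2\partial_\tau$,
we get $f=\tau^{3/2}(2w+4\tau w')$.
\end{proof}

The next identity is the heart of the proof.

\begin{Lem}\label{Lem:key}
For $\mu+i\lambda=re^{i\theta}\ne0$,
\[
 \frac12\int_0^\lambda f(\mu,\sigma)\,d\sigma+i\,s(\mu)
 =2i\sum_{k>0}s_k(r)\,e^{ik\theta}.
\]
\end{Lem}

\begin{proof}
Call the right side $K$; it is smooth for $r>0$. Its real part vanishes for
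$\lambda=0$. Its imaginary part is $s(\mu)$, so $\partial_\lambda K$ is real.
The operator
$\partial_\lambda=\sin\theta\,\partial_r+r^{-1}\cos\theta\,\partial_\theta$
shifts frequencies by $\pm1$, so $\partial_\lambda K$ has no negative
frequencies. Being real, it equals its constant term, which is
$-(s_1'+s_1/r)=f/2$. Integration in $\lambda$ gives the claim for $\mu\ne0$, and
continuity gives it for $\mu=0$.
\end{proof}

To compare this with $R$, note that every function of the form \eqref{eq:A}
satisfies
\begin{equation}\label{eq:subst}
 \int_0^\lambda f(\mu,\sigma)\,d\sigma
 =\rho\int_0^{\rho\lambda\sqrt\tau}a(\rho^2-\sigma^2)\,d\sigma ,
\end{equation}
where $\rho=(1+\mu^2)^{-1/2}$ and $\tau=(1+\mu^2+\lambda^2)^{-1}$. Indeed, the
two sides have the same $\lambda$-derivative, because
$\rho^2-\rho^2\lambda^2\tau=\tau$ and
$\partial_\lambda(\rho\lambda\sqrt\tau)=\tau^{3/2}/\rho$.

\begin{Prop}\label{Prop:H}
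The function $H(t,z)=R(t,z)+i\tilde s(z)$ extends holomorphically to $C_t$ for
every $t\in S^2$. The extension is smooth in $(t,z)$ for $z\ne0$.
\end{Prop}

\begin{proof}
Let $0<t_3<1$ and $x=(t_1+it_2)/t_3$. For a unit vector $z\perp t$ we have
$\rho>0$, and we put
\[
 \mu+i\lambda=-\bar x\,\frac{z_1+iz_2}{\rho}
 =\frac{z_3}{\rho}-i\,\frac{e_3}{\rho\,t_3}.
\]
Then $1+\mu^2=\rho^{-2}$ and $1+\mu^2+\lambda^2=1+|x|^2=t_3^{-2}$. So the upper
limit in \eqref{eq:subst} is $-e_3$, and
$R=\frac\rho2\int_0^\lambda f(\mu,\sigma)\,d\sigma$. Also
$\tilde s(z)=\rho\,s(\mu)$. Lemma \ref{Lem:key} now gives
\[
 H(t,z)=2i\,(z_1+iz_2)\sum_{l\ge0}s_{2l+1}(|x|)
 \Bigl(-\frac{\bar x}{|x|}\Bigr)^{2l+1}
 \Bigl(\frac{z_1+iz_2}{z_1-iz_2}\Bigr)^{l}.
\]
On $C_t$, the third component $\Imag(\bar z_1z_2)$ of $\Real z\times\Imag z$ is
nonnegative. This means $|z_1+iz_2|\le|z_1-iz_2|$, so the series provides the
extension. Since $R$ is odd in $t$, the formula
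$H(-t,z)=-\overline{H(t,\bar z)}$ provides it at $-t$. These points are dense in
$S^2$, and Lemma \ref{Lem:closed} finishes the proof.
\end{proof}

We attach a disk $D_m\subset\CP^3$ to every $m\in M$ by
\begin{equation}\label{eq:disks}
\begin{aligned}
 D_{(t,v)}&=\{[z:z\cdot v+H(t,z)] : z\in C_t-\{0\}\}, && (t,v)\in TS^2,\\
 D_{[0,n]}&=\{[\zeta_0n:i\tilde s(n)\zeta_0-\zeta_1] :
   [\zeta_0:\zeta_1]\in\bD\}, && n\in S^2 .
\end{aligned}
\end{equation}
Let $\hZ=\{(m,y)\in M\times\CP^3:y\in D_m\}$, with projections $\wp$ and $\Psi$.

\begin{Lem}\label{Lem:bundle}
The map $\wp$ is a locally trivial bundle of closed complex disks.
\end{Lem}

\begin{proof}
As $\bD$ is compact, it suffices to find, locally on $M$, holomorphic
parametrizations $\bD\to D_m$ which depend continuously on $m$. Over $TS^2$ they
are given by Proposition \ref{Prop:H}.

Near $S^2_\infty$, write $m=[\eps t,n]$ with $t,n$ orthonormal and $\eps>0$
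small. Then $v=-\eps^{-1}\,t\times n$. We parametrize $D_m$ by
\[
 z=\zeta_0\,n+\eps\bigl(\zeta_1+R(t,n)\zeta_0\bigr)\,t\times n,\qquad
 [\zeta_0:\zeta_1]\in\bD,\quad|\zeta_0|^2+|\zeta_1|^2=1 ,
\]
which differs from the parametrization of Section \ref{Sec:standard} by an
automorphism of $\bD$. The last coordinate in \eqref{eq:disks} becomes
\[
 z\cdot v+H(t,z)=i\tilde s(n)\zeta_0-\zeta_1+\bigl(H(t,z)-H(t,\zeta_0n)\bigr).
\]
As $\eps\to0$, both $z-\zeta_0n$ and the last bracket tend to $0$ uniformly,
because $H$ is continuous on the compact set $\{(t,z):z\in C_t,\ |z|\le2\}$. So
these parametrizations extend continuously to $S^2_\infty$ by those of the disks
$D_{[0,n]}$ in \eqref{eq:disks}.
\end{proof}

\section{Twistor correspondence}\label{Sec:corr}

Let $\cG$ be the space of smooth functions on the disk
$\{\Imag\xi\ge0\}\cup\{\infty\}$ which are holomorphic in the interior and
vanish at $\infty$. We recall two classical facts. First, by Fourier series, a
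smooth real function on $\R\cup\{\infty\}$ vanishing at $\infty$ is the real
part of exactly one $G\in\cG$, and the imaginary part of exactly one. Second,
Cauchy's formula gives $\cH G=G$ on $\R$, that is,
\begin{equation}\label{eq:Cauchy}
 \cH(\Real G)=i\Imag G,\qquad \cH(i\Imag G)=\Real G .
\end{equation}

\begin{Lem}\label{Lem:bijection}
The map $h\mapsto f=2i(h')^\vee$ is a bijection from $i\cB$ to $\cA$, with
inverse $f\mapsto-\frac14\cH\hat f$.
\end{Lem}

\begin{proof}
Let $t=(1,0,0)$ and $\rho=(1+\mu^2)^{-1/2}$. The unit vector $z=\rho\,(0,1,\mu)$
has $e_3=\rho$. So for any $f\in\cA$, letting $\lambda\to\infty$ in
\eqref{eq:subst} gives
\begin{equation}\label{eq:fhat}
 \hat f(\mu)=2\rho^2\int_0^1a\bigl(\rho^2(1-\sigma^2)\bigr)\,d\sigma
 =-4R\bigl(t,(0,1,\mu)\bigr).
\end{equation}
In particular $\hat f$ is even, smooth on $\R\cup\{\infty\}$, and zero at
$\infty$.

Suppose that $f$ comes from $h\in i\cB$. By Proposition \ref{Prop:H}, the
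function $G(\xi)=H(t,(0,1,\xi))$ is holomorphic in the upper half plane, with
boundary values $-\frac14\hat f+h$. It is smooth at $\infty$, since
$G(\xi)=\xi\,H(t,(0,\xi^{-1},1))$ and $H(t,(0,0,1))=0$. Hence
\begin{equation}\label{eq:G}
 -\tfrac14\hat f+h\in\cG ,
\end{equation}
and \eqref{eq:Cauchy} gives $h=-\frac14\cH\hat f$.

It remains to prove surjectivity. Given $f\in\cA$, take $G\in\cG$ with real part
$-\frac14\hat f$. By uniqueness $\overline{G(-\bar\xi)}=G(\xi)$, so $h=i\Imag G$
is odd and lies in $i\cB$. Let $f_1\in\cA$ be its image. By \eqref{eq:G} and
uniqueness, $\hat f_1=\hat f$. Finally $\hat f$ determines $f$, since polar
coordinates give
\[
 \int_{-\infty}^\infty\hat f\bigl(\sqrt{\mu^2+\sigma^2}\bigr)\,d\sigma
 =2\pi\int_{|\mu|}^\infty f(r,0)\,r\,dr ;
\]
the integrals converge absolutely because $f=O(r^{-3})$. Thus $f_1=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
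The class $[g_f]$ determines $f$ by \eqref{eq:Petean}, and $\hat P$ determines
$h$. So Lemma \ref{Lem:bijection} gives the one-to-one correspondence. Lemma
\ref{Lem:bundle} gives (1), except for the surjectivity of $\Psi$, which follows
from (3) and (4). Property (2) is read off from \eqref{eq:disks}, since
$\Imag H(t,z)=\tilde s(z)$ for real $z$.

For (3), note that interior points of the disks $D_{(t,v)}$ lie over non-real
points of $\CP^2$. Those of $D_{[0,n]}$ are the points $[n:z_4]$ with
$\Imag z_4<\tilde s(n)$. None of them lies in $\hat P$. Now let
$y=[z:z_4]\notin\hat P$. If $[z]$ is not real, then $z\in C_t$ for exactly one
$t$, the unit vector along $\Real z\times\Imag z$. Moreover $v\mapsto z\cdot v$
is a real linear isomorphism $t^\perp\to\C$, so $y$ lies on exactly one
$D_{(t,v)}$. If $[z]$ is real, write $y=[n:z_4]=[-n:-z_4]$ with $n\in S^2$. Then
$\Imag z_4\ne\tilde s(n)$ and $\tilde s$ is odd, so $y$ lies on exactly one of
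$D_{[0,n]}$ and $D_{[0,-n]}$.

For (4), let $y=[z:c+i\tilde s(z)]\in P$ with $z\in S^2$. By \eqref{eq:disks},
$y$ lies on $D_{(t,v)}$ exactly when $(t,v)\in\Sigma_{z,c}$, and on $D_{[0,n]}$
exactly when $n=\pm z$. By Proposition \ref{Prop:beta}, the sets so obtained are
precisely the $\beta$-surfaces in $M$. Lastly, $y_0\in D_m$ exactly when
$m\in S^2_\infty$.
\end{proof}

\section{Appendix : Rapidly decreasing data}\label{Sec:appendix}

The {\it moments} of a rapidly decreasing function $\varphi$ on $\R$ are the
numbers $M_j=\int\nu^j\varphi(\nu)\,d\nu$, $j\ge0$.

\begin{Prop}\label{Prop:decay}
Let $f\in\cA$ and $h\in i\cB$ correspond to each other.
\begin{enumerate}
\item If $f$ is rapidly decreasing, then so is $h$ exactly when all moments of
$\hat f$ vanish. If $h$ is rapidly decreasing, then so is $f$ exactly when all
moments of $h$ vanish.
\item The pair $(f,h)$ is a sum of two corresponding pairs $(f_1,h_1)$ and
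$(f_2,h_2)$ in which $f_1$ and $h_2$ are rapidly decreasing.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) For rapidly decreasing $\varphi$, dividing $\mu^N-\nu^N$ by $\mu-\nu$ gives
\[
 \mu^N\,\cH\varphi(\mu)=\frac i\pi\sum_{j<N}M_j\,\mu^{N-1-j}
 +\cH(\nu^N\varphi)(\mu).
\]
By \eqref{eq:Cauchy}, both Hilbert transforms here are smooth on
$\R\cup\{\infty\}$ and vanish at $\infty$. So the Taylor series of $\cH\varphi$
at $\infty$ is $\frac i\pi\sum_jM_j\,\mu^{-j-1}$, and $\cH\varphi$ is rapidly
decreasing exactly when all $M_j$ vanish. We apply this to
$h=-\frac14\cH\hat f$ and to $\hat f=-4\cH h$, both of which follow from
\eqref{eq:Cauchy} and \eqref{eq:G}. It remains to see that $f$ is rapidly
decreasing exactly when $\hat f$ is. This holds because, by \eqref{eq:fhat}, the
Taylor coefficients of $\hat f/\rho^2$ in $\rho^2$ are positive multiples of
those of $a$ at $0$.

(2) For $f_1\in\cS(\R^2)^{\rm sym}$, the moments of $\hat f_1$ are nonzero
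multiples of the derivatives at $0$ of the Fourier transform of $f_1$ along an
axis. Take this Fourier transform to be $\chi(|\cdot|^2)$, with $\chi$ real,
smooth and compactly supported. By Borel's lemma the Taylor series of $\chi$ at
$0$ is arbitrary, and so are the even moments of $\hat f_1$. We can therefore
give $h_1$ the same Taylor series at $\infty$ as $h$. Then $h_2=h-h_1$ is
rapidly decreasing.
\end{proof}

By (1), neither $f=e^{-|x|^2}$ nor $h=i\mu e^{-\mu^2}$ has a rapidly decreasing
partner, while Theorem \ref{Thm:main} does restrict to a bijection between
rapidly decreasing functions with vanishing moments. By (2), $\cA$ and $i\cB$
are the smallest vector spaces which contain $\cS(\R^2)^{\rm sym}$ and
$i\cS(\R)^{\rm odd}$ and are exchanged by \eqref{eq:formulas}.

\end{document}
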